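\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\UU{\mathcal{U}}
\def\gg{\mathfrak{g}}
\def\ff{\mathfrak{f}}
\def\kk{\Bbbk}
\def\ZZ{\mathbb{Z}}

\title[On the comparison theorem for homology of Lie algebras]{On the comparison theorem for homology \\ of Lie algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov, Pavutnitskiy, Romanovskii and Zaikovskii proved that five types of homology of a Lie algebra over a commutative ring are naturally isomorphic when the Lie algebra is flat as a module. We give a short proof of this theorem and of its counterpart over principal ideal domains. The main step is to multiply the bracket by a formal variable and to deduce the exactness of the Chevalley--Eilenberg resolution from the abelian case by one induction. The Poincar\'e--Birkhoff--Witt theorem is not used, and it comes out as a by-product.
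\end{abstract}

\maketitle

\section*{Introduction}

The homology of a Lie algebra over a field can be defined by a Tor functor, by an explicit complex, or by a simplicial resolution, and the result is always the same. Over a commutative ring these definitions diverge. Five of them were compared by Ivanov, Pavutnitskiy, Romanovskii and Zaikovskii \cite{IPRZ}. The purpose of this note is to simplify the proof of their comparison theorems.

Fix a commutative ring $\kk$ and write $\otimes=\otimes_\kk$. Lie brackets and exterior products are alternating. For a Lie algebra $\gg$ over $\kk$ with enveloping algebra $U\gg$, the five theories are as follows.
\begin{enumerate}
\item {\it Tor homology}: $H^{\sf T}_*(\gg)={\sf Tor}^{U\gg}_*(\kk,\kk)$.
\item {\it Relative Tor homology}: $H^{\sf RT}_*(\gg)={\sf Tor}^{(U\gg,\kk)}_*(\kk,\kk)$.
\item {\it Chevalley--Eilenberg homology}: $H^{\sf CE}_*(\gg)$ is the homology of the complex ${\sf CE}_\bullet(\gg)=\Lambda^\bullet\gg$, recalled in Section \ref{sec_res}.
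\item {\it Simplicial homology}: $H^{\sf S}_{n+1}(\gg)=H_n\big(((\GG^{\sf S})^{\bullet+1}\gg)_{\sf ab}\big)$, where the comonad $\GG^{\sf S}$ takes $\gg$ to the free Lie algebra on its underlying set.
\item {\it Relative simplicial homology}: $H^{\sf RS}_{n+1}(\gg)=H_n\big(((\GG^{\sf M})^{\bullet+1}\gg)_{\sf ab}\big)$, where the comonad $\GG^{\sf M}$ takes $\gg$ to the free Lie algebra on its underlying module.
\end{enumerate}
In (4) and (5) we have $n\geq 0$, and we put $H_0^{\sf S}=H_0^{\sf RS}=\kk$. The main theorem of \cite{IPRZ} is the following \cite[Th.~7.3]{IPRZ}.

\bigskip

\noindent{\bf Theorem} (Theorem \ref{th_flat}). {\it Over any commutative ring $\kk$, a Lie algebra $\gg$ that is flat as a $\kk$-module admits natural isomorphisms
$$H^{\sf S}_*(\gg)\cong H^{\sf T}_*(\gg)\cong H^{\sf CE}_*(\gg)\cong H^{\sf RT}_*(\gg)\cong H^{\sf RS}_*(\gg).$$}

Our argument also gives their second comparison theorem (see \cite[Th.~7.2, Th.~8.4]{IPRZ}).

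\bigskip

\noindent{\bf Theorem} (Theorem \ref{th_pid}). {\it For every Lie algebra $\gg$ over a principal ideal domain there are natural isomorphisms $H^{\sf CE}_*(\gg)\cong H^{\sf RT}_*(\gg)\cong H^{\sf RS}_*(\gg)$, and in degree $2$ all five theories are naturally isomorphic.}

\bigskip

For Lie algebras that are free as modules, the isomorphism $H^{\sf T}_*\cong H^{\sf CE}_*$ is classical \cite[Ch.~XIII]{CE}. Barr \cite{Barr} extended that theory to the projective case and compared it with comonad cohomology. Quillen \cite[Prop.~3.7]{Quillen} obtained the cohomological form of $H^{\sf S}_*\cong H^{\sf T}_*$ in the flat case.

The difficulty lies in showing that the Chevalley--Eilenberg resolution $U\gg\otimes\Lambda^\bullet\gg\to\kk$ is exact and stays exact after tensoring with any $\kk$-module. In \cite{IPRZ} this rests on the Poincar\'e--Birkhoff--Witt (PBW) theorem for non-free modules \cite{Higgins}, on a proof that the standard filtration of $U\gg$ is pure, and on properties of pure acyclic complexes. We replace all of this by one observation. Multiply the bracket by a variable $t$. Setting $t=0$ then turns the resolution into the Koszul complex, and the only obstruction to lifting exactness from $t=0$ is the $t$-torsion. In the lowest weight where this torsion could occur, it equals the first homology of the resolution. But the first homology vanishes for every Lie algebra, by the very definition of $U\gg$.

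The rest of the proof consists of three double complexes. It needs neither the flatness of $U\gg$, nor the theorem of Cartan and Eilenberg for free modules, nor the Dold--Puppe derived functors and the spectral sequence of \cite[\S 3]{IPRZ}. Apart from textbook homological algebra, we use three classical facts:
\begin{itemize}
\item a flat module is a filtered colimit of finitely generated free modules (the Govorov--Lazard theorem \cite{Lazard});
\item a finitely generated module over a principal ideal domain is a finite direct sum of cyclic modules;
\item the free Lie algebra on a set is a free module \cite[Cor.~0.10]{Reutenauer}.
\end{itemize}
The last fact is itself a consequence of our induction, as is the PBW theorem (see the Appendix).

The variable $t$ comes from homological proofs of the PBW theorem; see Braverman and Gaitsgory \cite{BG}, Polishchuk and Positselski \cite[Ch.~5]{PP} and, for flat Lie algebras, Gaitsgory \cite[\S 5.2]{Gaitsgory}. Closest to our induction are the papers of Cassidy and Shelton \cite{CS} and of Ardizzoni, Saracco and \c{S}tefan \cite{ASS}. They identify the PBW property with the absence of $t$-torsion and study this torsion through the first terms of a projective resolution. Here we run the induction on the Chevalley--Eilenberg resolution itself, tensored with an arbitrary module. This requires no projectivity and gives the needed exactness directly. The treatment of the abelian case (Lemma \ref{lemma_abelian}), Lemma \ref{lemma_free_flat}, Corollary \ref{cor_free} and the double complexes in Theorems \ref{th_tor} and \ref{th_simp} follow \cite{IPRZ}; the last of these is a form of the acyclic models argument of Barr and Beck \cite{BB}. All of them are proved below, and no result of \cite{IPRZ} is assumed.

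\section{Reminder on double complexes and the bar construction}

The following is the usual balancing lemma (see \cite[\S 2.7]{Weibel}).

\begin{lemma}\label{lemma_double}
Let $D$ be a first quadrant double complex with chain maps $D_{\bullet,0}\to A_\bullet$ and $D_{0,\bullet}\to B_\bullet$. If every column $D_{p,\bullet}\to A_p$ is a resolution, then ${\sf Tot}\,D\to A_\bullet$ is a quasi-isomorphism. If every row $D_{\bullet,q}\to B_q$ is a resolution, then ${\sf Tot}\,D\to B_\bullet$ is a quasi-isomorphism.
\end{lemma}

Let $\FF:\DD\rightleftarrows\CC:\UU$ be an adjunction with unit $\eta$ and counit $\varepsilon$, and put $\GG=\FF\UU$. The bar construction of $X\in\CC$ is the augmented simplicial object $\GG^{\bullet+1}X\to X$ whose faces in degree $n$ are $d_i=\GG^i\varepsilon\GG^{n-i}$. Simplicial modules are regarded as complexes with the differential $\sum(-1)^id_i$. The next lemma is also standard (see \cite[\S 8.6]{Weibel}).

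\begin{lemma}\label{lemma_bar}
Let $\Phi$ be any functor from $\CC$ to $\kk$-modules. Then $\Phi\GG^{\bullet+1}X\to\Phi X$ is a resolution in each of the following cases:
\begin{enumerate}
\item $\Phi=\Psi\UU$ for some functor $\Psi$;
\item $X=\FF Y$ for some $Y\in\DD$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The units $h=\eta:\UU\GG^{n+1}X\to\UU\GG^{n+2}X$, $n\geq-1$, satisfy $d_0h={\sf id}$ and $d_{i+1}h=hd_i$. So $\Psi(h)$ contracts the augmented complex.

(2) The maps $h=\GG^{n+1}\FF\eta_Y:\GG^{n+1}X\to\GG^{n+2}X$ satisfy $d_{n+1}h={\sf id}$ and $d_ih=hd_i$ for $i\leq n$. So $(-1)^{n+1}\Phi(h)$ is a contraction.
\end{proof}

\section{The Chevalley--Eilenberg resolution}\label{sec_res}

Write $U=U\gg$ and let $I$ be the augmentation ideal of $U$. Let $V_\bullet(\gg)$ be the complex of left $U$-modules $V_n=U\otimes\Lambda^n\gg$ with the differential
\begin{align*}
\partial(u\otimes x_1\wedge\dots\wedge x_n)={}&\sum_i(-1)^{i+1}ux_i\otimes x_1\wedge\dots\hat x_i\dots\wedge x_n\\
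&+\sum_{i<j}(-1)^{i+j}u\otimes[x_i,x_j]\wedge x_1\wedge\dots\hat x_i\dots\hat x_j\dots\wedge x_n.
\end{align*}
The usual verification of $\partial^2=0$ involves only the Lie identities and the defining relations of $U$, so it is valid for all $\kk$ and $\gg$. By definition ${\sf CE}_\bullet(\gg)=\kk\otimes_UV_\bullet(\gg)$. We write $V^{\sf a}_\bullet(\gg)$ for the augmented complex, with $\kk$ in degree $-1$. It commutes with extension of scalars and with filtered colimits, because enveloping algebras and exterior powers do.

\begin{theorem}\label{th_res}
Assume that $\gg$ is flat over $\kk$ or that $\kk$ is a principal ideal domain. Then $N\otimes V^{\sf a}_\bullet(\gg)$ is acyclic for every $\kk$-module $N$.
\end{theorem}

We first check two easy special cases, namely degree one and the zero bracket.

\begin{lemma}\label{lemma_H1}
For arbitrary $\kk$ and $\gg$ the sequence $V_2\to V_1\to I\to0$ is exact, and $H_1(N\otimes V^{\sf a}_\bullet(\gg))=0$ for every $\kk$-module $N$.
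\end{lemma}
\begin{proof}
Let $T$ be the tensor algebra of $\gg$, and let $\rho\subseteq T$ be the span of the elements $x\otimes y-y\otimes x-[x,y]$. Then $U=T/J$, where
$$J=T\rho T=T\rho+J\gg.$$
Multiplication identifies $T\otimes\gg$ with the augmentation ideal $T^+$, and hence $V_1=U\otimes\gg$ with $T^+/J\gg$. Since
$$\partial(u\otimes x\wedge y)=ux\otimes y-uy\otimes x-u\otimes[x,y],$$
the submodule $\partial V_2$ corresponds to the image of $T\rho$. Therefore $V_1/\partial V_2=T^+/J=I$. The second claim follows because $N\otimes-$ is right exact and $I$ is a direct summand of the $\kk$-module $U$.
\end{proof}

\begin{lemma}\label{lemma_abelian}
Theorem \ref{th_res} holds when $\gg=M$ is abelian.
\end{lemma}
\begin{proof}
Here $V_\bullet(M)=SM\otimes\Lambda^\bullet M$ is the Koszul complex, where $SM$ is the symmetric algebra. If $M$ is cyclic, then $\Lambda^nM=0$ for $n\geq2$, so by Lemma \ref{lemma_H1} the complex $V^{\sf a}_\bullet(M)$ is the split sequence $0\to I\to U\to\kk\to0$. Thus $V_\bullet(M)\to\kk$ is a homotopy equivalence over $\kk$. Since $V_\bullet(M\oplus M')\cong V_\bullet(M)\otimes V_\bullet(M')$, the same is true for finite direct sums of cyclic modules, and for them $N\otimes V^{\sf a}_\bullet(M)$ is acyclic. A flat module, and any module over a principal ideal domain, is a filtered colimit of such sums. Filtered colimits preserve acyclicity.
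\end{proof}

\begin{proof}[Proof of Theorem \ref{th_res}]
Let $\gg_t$ be the Lie algebra $\kk[t]\otimes\gg$ over $\kk[t]$ with the bracket $[x,y]_t=t[x,y]$. Its enveloping algebra is
$$R=T(\gg)[t]\,/\,(x\otimes y-y\otimes x-t[x,y]).$$
Put $W=N\otimes V^{\sf a}_\bullet(\gg_t)$, so that $W_n=N\otimes R\otimes\Lambda^n\gg$ for $n\geq0$ and $W_{-1}=N\otimes\kk[t]$. We know two things about $W$.
\begin{enumerate}
\item[(a)] $W/tW$ is acyclic. Indeed, setting $t=0$ makes the bracket zero, so Lemma \ref{lemma_abelian} applies.
\item[(b)] $H_1(W)=0$. This is Lemma \ref{lemma_H1} for the ring $\kk[t]$, the Lie algebra $\gg_t$ and the module $N\otimes\kk[t]$.
\end{enumerate}
Give weight $1$ to $t$ and to the elements of $\gg$, and weight $0$ to $N$. The relations of $R$ are homogeneous and $\partial$ preserves weight. Hence $R=\bigoplus_{w\geq0}R^w$, and $W=\bigoplus_{w\geq0}W^w$ is a direct sum of complexes, with $W^w_n=N\otimes R^{w-n}\otimes\Lambda^n\gg$ for $n\geq 0$. We prove by induction on $w$ that
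\begin{equation}\label{eq_claim}
\text{for all $N$, \ $W^w$ is acyclic and $t:N\otimes R^{w-1}\to N\otimes R^w$ is injective.}
\end{equation}
For $w<0$ all these modules vanish. Let $w\geq0$ and consider the chain map $t:W^{w-1}\to W^w$. It is clearly injective in degree $-1$. It is injective in each degree $n\geq1$ by the inductive hypothesis for the weight $w-n$ and the module $N\otimes\Lambda^n\gg$. So its kernel is a single module
$$K={\sf Ker}(t:N\otimes R^{w-1}\to N\otimes R^w)$$
placed in degree $0$, and we have short exact sequences of complexes
$$0\to K[0]\to W^{w-1}\to tW^{w-1}\to0,\qquad 0\to tW^{w-1}\to W^w\to(W/tW)^w\to0.$$
The complex $W^{w-1}$ is acyclic by induction, and $(W/tW)^w$ is acyclic by (a). Therefore, for all $n$,
$$H_n(W^w)\cong H_n(tW^{w-1})\cong H_{n-1}(K[0]).$$
Taking $n=1$ and using (b), we get $K=0$. Then the same formula shows that $W^w$ is acyclic. This proves \eqref{eq_claim}.

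Thus $W$ is acyclic. Multiplication by $t-1$ is injective on $W$, as one sees from the component of lowest weight. Hence its cokernel is acyclic as well, and this cokernel is $N\otimes V^{\sf a}_\bullet(\gg)$.
\end{proof}

\section{Tor homology and relative Tor homology}

Recall that $H^{\sf RT}_*(\gg)=H_*(B_\bullet\otimes_U\kk)$ for any $\kk$-split resolution $B_\bullet\to\kk$ by right $U$-modules of the form $B_p=N_p\otimes U$ \cite[Ch.~IX]{MacLane}. The normalized bar resolution, for which $N_p=I^{\otimes p}$, is a choice that is functorial in $\gg$.

\begin{theorem}\label{th_tor}
If $\gg$ is flat, then $H^{\sf T}_*(\gg)\cong H^{\sf CE}_*(\gg)$. If $\gg$ is flat or $\kk$ is a principal ideal domain, then $H^{\sf RT}_*(\gg)\cong H^{\sf CE}_*(\gg)$. Both isomorphisms are natural.
\end{theorem}
\begin{proof}
If $\gg$ is flat, then $\Lambda^n\gg$ is flat, being a filtered colimit of free modules. So $U\otimes\Lambda^n\gg$ is flat over $U$. By Theorem \ref{th_res}, $V_\bullet(\gg)$ is then a functorial flat resolution of $\kk$, which gives the first isomorphism.

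For the second, let $B_\bullet$ be the normalized bar resolution and put $D_{p,q}=B_p\otimes_UV_q$. The column $D_{p,\bullet}=N_p\otimes V_\bullet$ resolves $N_p=B_p\otimes_U\kk$ by Theorem \ref{th_res}. The row $D_{\bullet,q}=B_\bullet\otimes\Lambda^q\gg$ resolves $\Lambda^q\gg=\kk\otimes_UV_q$ because $B_\bullet\to\kk$ is $\kk$-split. Now apply Lemma \ref{lemma_double}.
\end{proof}

From now on $\FF(M)$ denotes the free Lie algebra on a $\kk$-module $M$.

\begin{corollary}\label{cor_free}
If $\FF(M)$ is flat or $\kk$ is a principal ideal domain, then $H_n^{\sf CE}(\FF(M))=0$ for $n\geq2$.
\end{corollary}
\begin{proof}
By the universal properties, $U\FF(M)$ is the tensor algebra $T(M)$. The $\kk$-split resolution $0\to M\otimes T(M)\to T(M)\to\kk\to0$ shows that $H^{\sf RT}_n(\FF(M))=0$ for $n\geq2$, and Theorem \ref{th_tor} applies.
\end{proof}

\section{Simplicial homology and relative simplicial homology}

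Let $\PP$ be the comonad on $\kk$-modules that takes a module to the free module on its underlying set. Then $\GG^{\sf M}\gg=\FF(\gg)$ and $\GG^{\sf S}\gg=\FF(\PP\gg)$. In this section $\GG$ is one of these two comonads, and $\ff_q=\GG^{q+1}\gg$ for $q\geq 0$.

\begin{lemma}\label{lemma_free_flat}
If $\GG=\GG^{\sf S}$ or $\gg$ is flat, then every $\ff_q$ is flat.
\end{lemma}
\begin{proof}
It suffices to show that $\FF(M)$ is flat when $M$ is flat. If $M$ is free, then $\FF(M)$ is the free Lie algebra on a basis of $M$, and so it is a free module. The left adjoint $\FF$ preserves filtered colimits, and filtered colimits of Lie algebras are computed on the underlying modules. So the general case follows from the Govorov--Lazard theorem.
\end{proof}

\begin{lemma}\label{lemma_columns}
If $\GG=\GG^{\sf M}$ or $\gg$ is flat, then $\Lambda^n\ff_\bullet\to\Lambda^n\gg$ is a resolution for every $n$.
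\end{lemma}
\begin{proof}
For $\GG=\GG^{\sf M}$ this is Lemma \ref{lemma_bar}(1). Let $\GG=\GG^{\sf S}$ and let $\gg$ be flat. Observe that
\begin{equation}\label{eq_P}
\Lambda^n\PP^{\bullet+1}M\to\Lambda^nM\quad\text{is a resolution for every flat module $M$.}
\end{equation}
Indeed, this holds for free modules by Lemma \ref{lemma_bar}(2), and both $\PP$ and $\Lambda^n$ commute with filtered colimits.

Put $D_{p,q}=\Lambda^n\PP^{p+1}\ff_q$. The row $D_{\bullet,q}$ resolves $\Lambda^n\ff_q$ by \eqref{eq_P} and Lemma \ref{lemma_free_flat}. The column $D_{p,\bullet}$ resolves $\Lambda^n\PP^{p+1}\gg$ by Lemma \ref{lemma_bar}(1), since the functor $\Lambda^n\PP^{p+1}$ factors through the underlying set. Lemma \ref{lemma_double} gives quasi-isomorphisms
$$\Lambda^n\ff_\bullet\longleftarrow{\sf Tot}\,D\longrightarrow\Lambda^n\PP^{\bullet+1}\gg,$$
which commute with the augmentations to $\Lambda^n\gg$. The complex on the right resolves $\Lambda^n\gg$ by \eqref{eq_P}, and hence so does the complex on the left.
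\end{proof}

\begin{theorem}\label{th_simp}
If $\gg$ is flat, then $H^{\sf S}_*(\gg)\cong H^{\sf CE}_*(\gg)$. If $\gg$ is flat or $\kk$ is a principal ideal domain, then $H^{\sf RS}_*(\gg)\cong H^{\sf CE}_*(\gg)$. Both isomorphisms are natural.
\end{theorem}
\begin{proof}
Take $\GG=\GG^{\sf S}$ for the first claim and $\GG=\GG^{\sf M}$ for the second. Consider the double complex
\begin{equation}\label{eq_D}
D_{p,q}={\sf CE}_{p+1}(\ff_q)=\Lambda^{p+1}\ff_q,\qquad p,q\geq0.
\end{equation}
Each $\ff_q$ has the form $\FF(M)$, and either it is flat (Lemma \ref{lemma_free_flat}) or $\kk$ is a principal ideal domain. So by Corollary \ref{cor_free} the row $D_{\bullet,q}$ resolves ${\sf Coker}(\Lambda^2\ff_q\to\ff_q)=(\ff_q)_{\sf ab}$. By Lemma \ref{lemma_columns} the column $D_{p,\bullet}$ resolves ${\sf CE}_{p+1}(\gg)$. The differential ${\sf CE}_1\to{\sf CE}_0$ is zero, so Lemma \ref{lemma_double} gives natural isomorphisms
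$$H_n\big((\ff_\bullet)_{\sf ab}\big)\cong H_n({\sf Tot}\,D)\cong H^{\sf CE}_{n+1}(\gg),\qquad n\geq0.$$
In degree $0$ all the theories equal $\kk$.
\end{proof}

Theorems \ref{th_tor} and \ref{th_simp} together give the main theorem.

\begin{theorem}\label{th_flat}
Over any commutative ring $\kk$, a Lie algebra $\gg$ that is flat as a $\kk$-module admits natural isomorphisms
$$H^{\sf S}_*(\gg)\cong H^{\sf T}_*(\gg)\cong H^{\sf CE}_*(\gg)\cong H^{\sf RT}_*(\gg)\cong H^{\sf RS}_*(\gg).$$
\end{theorem}

\section{The second homology}

This section is needed only for the statement about degree $2$ over principal ideal domains.

\begin{proposition}\label{prop_H2}
For arbitrary $\kk$ and $\gg$ there are natural isomorphisms $H_2^{\sf T}(\gg)\cong H_2^{\sf RT}(\gg)$ and $H_2^{\sf S}(\gg)\cong H_2^{\sf CE}(\gg)$.
\end{proposition}
\begin{proof}
Using the sequence $0\to I\to U\to\kk\to0$ twice, we get
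$$H_2^{\sf T}(\gg)\cong{\sf Tor}_1^U(\kk,I)\cong{\sf Ker}(I\otimes_UI\to I).$$
In the normalized bar complex the cokernel of $I^{\otimes3}\to I^{\otimes2}$ is $I\otimes_UI$, so $H_2^{\sf RT}(\gg)$ is the same kernel.

Now take the double complex \eqref{eq_D} for $\GG=\GG^{\sf S}$. Its rows are still resolutions, by Lemma \ref{lemma_free_flat} and Corollary \ref{cor_free}, so $H_2^{\sf S}(\gg)\cong H_1({\sf Tot}\,D)$. The column $\ff_\bullet\to\gg$ is a resolution too. Indeed, $\ff_0\to\gg$ is onto, and the homology can be computed from the Moore complex. If all faces of $z\in\ff_q$ vanish, and $h$ is the map of sets from the proof of Lemma \ref{lemma_bar}(1), then $y=h(z)-h(0)$ satisfies $d_0y=z$ and $d_iy=0$ for $i\geq1$.

For $p\geq 1$ the map $\Lambda^{p+1}\ff_0\to\Lambda^{p+1}\gg$ is onto, and its kernel is spanned by the elements $z\wedge a_1\wedge\dots\wedge a_p$ with $z\in{\sf Ker}(\ff_0\to\gg)$. Such an element is the boundary of $y\wedge s_0a_1\wedge\dots\wedge s_0a_p$, with $y$ as above. Thus the kernel of the surjection ${\sf Tot}\,D\to{\sf CE}_{\bullet+1}(\gg)$ is the total complex of a double complex whose columns are exact in total degrees $0$ and $1$. This kernel therefore has $H_0=H_1=0$, and $H_1({\sf Tot}\,D)\cong H_2^{\sf CE}(\gg)$.
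\end{proof}

Combining this with Theorems \ref{th_tor} and \ref{th_simp}, we obtain the second comparison theorem.

\begin{theorem}\label{th_pid}
For every Lie algebra $\gg$ over a principal ideal domain there are natural isomorphisms $H^{\sf CE}_*(\gg)\cong H^{\sf RT}_*(\gg)\cong H^{\sf RS}_*(\gg)$ and
$$H^{\sf S}_2(\gg)\cong H^{\sf T}_2(\gg)\cong H^{\sf CE}_2(\gg)\cong H^{\sf RT}_2(\gg)\cong H^{\sf RS}_2(\gg).$$
\end{theorem}

\section{Appendix: the PBW theorem as a by-product}

Let $F_wU$ be the span of the products of at most $w$ elements of $\gg$ in $U$, and let $F_{-1}U=0$.

\begin{corollary}
If $\gg$ is flat or $\kk$ is a principal ideal domain, then the canonical map $S^w\gg\to F_wU/F_{w-1}U$ is an isomorphism for all $w\geq 0$. In particular, $\gg$ embeds in $U$.
\end{corollary}
\begin{proof}
By \eqref{eq_claim} with $N=\kk$, multiplication by $t$ is injective on $R$. So for $r\neq0$ the element $(t-1)r$ has nonzero components in at least two weights. Hence the projection $R\to R/(t-1)R=U$ maps $R^w$ isomorphically onto $F_wU$. It follows that $F_wU/F_{w-1}U\cong R^w/tR^{w-1}=S^w\gg$.
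\end{proof}

For $\kk=\ZZ$ this embeds the free Lie ring on a set into the free associative ring, so its additive group is free. By extension of scalars, the free Lie algebra on a set is a free module over any $\kk$. This is the fact quoted in Lemma \ref{lemma_free_flat}, and it was not used in Section \ref{sec_res}.

\end{document}
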